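\documentclass[12pt,oneside]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\step}[1]{\medskip\noindent\textbf{#1}}

\begin{document}

\title[Compatible Euler Tours]{Connected Detachments and Compatible Euler Tours}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Two Euler tours are compatible if they have no transition in common. Jackson conjectured in 1987 that an Eulerian graph of minimum degree at least $2k$ has $2k-2$ pairwise compatible Euler tours, and Jackson and Wormald showed that it has $k$. Combining local recolorings with probabilistic packing, we prove the conjecture whenever $k$ exceeds an absolute constant. For the same values of $k$, we prove that an Eulerian digraph of minimum out-degree at least $k$ has $k-1$ pairwise compatible Euler tours, one more than Fleischner and Jackson conjectured. Both numbers are best possible. Consequently, over a sufficiently large alphabet of size $k$, the de Bruijn digraph of every order has $k-1$ arc-disjoint Hamiltonian cycles, as conjectured by Bond and Iv\'anyi.
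\end{abstract}

\maketitle

\section{Introduction}

Graphs and digraphs in this paper are finite and may have loops and multiple edges. Each edge has two ends, called its {\it hinges}, and the {\it degree} of a vertex is the number of hinges at it. A connected graph is {\it Eulerian} if all its degrees are even. A connected digraph is {\it Eulerian} if in-degree equals out-degree at every vertex. An {\it Euler tour} is a closed trail through all the edges, which in a digraph must follow their directions. Each time a tour visits a vertex, it enters by one hinge and leaves by another, and this unordered pair of hinges is a {\it transition}. Two Euler tours are {\it compatible} if they share no transition.

How many pairwise compatible Euler tours does a large minimum degree guarantee? The best general bounds that we know of are the following.

\begin{theorem}\textup{(Jackson and Wormald \cite{JW}; Fleischner and Jackson \cite{FJ})}\label{known}
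An Eulerian graph of minimum degree at least $2k$ has $k$ pairwise compatible Euler tours. An Eulerian digraph of minimum out-degree at least $k$ has $\lfloor k/2\rfloor$ pairwise compatible Euler tours.
\end{theorem}

Jackson \cite{J} conjectured that the first bound can be raised to $2k-2$, and Fleischner and Jackson \cite{FJ} conjectured that the second can be raised to $k-2$. Fleischner, Hilton and Jackson \cite{FHJ} verified Jackson's conjecture for graphs in which every cycle is a block. Heinrich and Verrall \cite{HV} found $2k-1$ pairwise compatible Euler tours of $K_{2k+1}$, solving a problem of Kotzig. Our main result proves both conjectures for all large $k$.

\begin{theorem}\label{main}
There is an absolute constant $k_0$ such that the following hold for $k\geq k_0$.
\begin{itemize}
\item[(i)] Every Eulerian graph of minimum degree at least $2k$ has $2k-2$ pairwise compatible Euler tours.
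\item[(ii)] Every Eulerian digraph of minimum out-degree at least $k$ has $k-1$ pairwise compatible Euler tours.
\end{itemize}
Neither number can be increased.
\end{theorem}

The number of vertices is unrestricted. We do not compute $k_0$, and we do not settle the conjectures for $k<k_0$. Some restriction on $k$ is needed in (ii). For one vertex with $k$ loops, (ii) asks for a Hamiltonian decomposition of the complete digraph of order $k$, which exists exactly when $k\neq4,6$ (Tillson \cite{T}).

We record two consequences. The {\it de Bruijn digraph} $B(k,m)$ has as vertices the words of length $m$ over $k$ letters, and each word of length $m+1$ is an arc from its prefix to its suffix. The Hamiltonian cycles and the arcs of $B(k,m)$ are, respectively, the Euler tours and the possible transitions of $B(k,m-1)$.

\begin{corollary}\label{debruijn}
For $k\geq k_0$ and every $m\geq1$, $B(k,m)$ has $k-1$ arc-disjoint Hamiltonian cycles.
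\end{corollary}

Bond and Iv\'anyi \cite{BI} conjectured that $k-1$ such cycles exist. Rowley and Bose \cite{RB} constructed them when $k$ is a power of $2$. Lin, Ward, Jain and Skiena \cite{LWJS}, who call them orthogonal de Bruijn sequences, obtained $\lfloor k/2\rfloor$ for general $k$. The same correspondence for undirected graphs gives:

\begin{corollary}
For $k\geq k_0$, the line graph of a connected $2k$-regular simple graph decomposes into $2k-2$ Hamiltonian cycles and one $2$-factor.
\end{corollary}

The notion of wings and the argument for one case of Lemma~\ref{junction} come from Bahmanian's proof of the connected Baranyai theorem \cite{Bah}, which develops the amalgamation method of Hilton \cite{H} and Nash-Williams \cite{NW}; see also \cite{Bah2}. Its idea is to put the wings of each color class into a laminar family, so that a fair detachment keeps all color classes connected at once. We plant many small subgraphs at which cycles can be merged, complete the coloring around them, and recolor them last. The completion follows the scheme of approximate decomposition and absorption used by K\"uhn and Osthus \cite{KO}. Section~\ref{prelim} contains the tools, and Section~\ref{proofs} proves Theorem~\ref{main}.

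The following notation is used throughout. The graph $H$ is either $K_{2n}$ or $K_{n,n}$, with vertex set $V=A\cup B$ and $|A|=|B|=n$. The sets $A,B$ are the two parts if $H=K_{n,n}$, and are arbitrary halves otherwise. For each {\it color} $i$ we are given a perfect matching $P_i$ of $H$, and $P_i(v)$ is the partner of $v$ in it. A perfect matching $M$ of $H$ is a {\it mate} of $P_i$ if $P_i\cup M$ is a Hamiltonian cycle; in such unions a common edge is counted twice. In a partial proper edge-coloring of $H$, we write $M_i$ for the set of edges of color $i$, and $D_i=P_i\cup M_i$. The given matchings $P_i$ may overlap and are not part of the coloring.

\section{Preliminaries}\label{prelim}

To {\it amalgamate} a set of vertices is to identify them to one vertex $\alpha$, keeping all edges. An {\it $\alpha$-detachment} splits $\alpha$ into several vertices and distributes its hinges among them. We need the wings of \cite{Bah} only when all vertices other than $\alpha$ have degree $2$. In that case the {\it $\alpha$-wings} are the cycles through $\alpha$, and each has two hinges at $\alpha$. Replacing every wing by a loop gives the first lemma.

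\begin{lemma}\label{wing}
Let $D$ be a connected graph in which every vertex except $\alpha$ has degree $2$. Let $P$ be the pairing of the hinges at $\alpha$ defined by the $\alpha$-wings, and let $M$ be any pairing of these hinges. The $\alpha$-detachment that gives each pair of $M$ its own vertex is connected if and only if $P\cup M$ is a single cycle.
\end{lemma}

A family of sets is {\it laminar} if any two of its members are disjoint or nested.

\begin{lemma}\textup{(Nash-Williams \cite[Lemma 2]{NW})}\label{laminar}
Let $\mathscr A,\mathscr B$ be laminar families of subsets of a finite set $S$, and let $t$ be a positive integer. Some $X\subseteq S$ satisfies $\lfloor |Q|/t\rfloor\leq|X\cap Q|\leq\lceil |Q|/t\rceil$ for all $Q\in\mathscr A\cup\mathscr B$.
\end{lemma}

A {\it junction} is a properly edge-colored subgraph of $H$ with four special vertices $a,a',b,b'$, of the following form. One of its colors is {\it principal} and the others are {\it auxiliary}.
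\begin{itemize}
\item If $H=K_{2n}$, it is a $K_{4,4}$ colored with four colors, one of whose parts is $\{a,a',b,b'\}$. We call all four colors {\it tied}.
\item If $H=K_{n,n}$, it has vertices $a,b,x_1,x_2\in A$ and $a',b',y_1,y_2,y_3\in B$, and its three color classes are
\[
\{ay_1,\,by_2\},\qquad \{ay_2,\,by_3,\,a'x_1,\,b'x_2\},\qquad \{ay_3,\,by_1,\,a'x_2,\,b'x_1\}.
\]
The first color is principal, and we call the other two {\it tied}.
\end{itemize}
Suppose that a family of edge-disjoint junctions has been specified. A {\it strand} of color $j$ is a path in $D_j$ that begins and ends with edges of $P_j$ and uses no junction edge of color $j$. A junction is {\it ready} if each of its tied colors has a strand from $a$ to $a'$ and a strand from $b$ to $b'$. These two strands are necessarily disjoint. The first case of the next proof is the wing argument of \cite{Bah}.

\begin{lemma}\label{junction}
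Let $J$ be a ready junction with principal color $i$. Suppose that $M_j$ is a perfect matching for each color $j$ of $J$, and that $a,b$ lie on one cycle of $D_j$ for each auxiliary color $j$. Then $J$ can be properly recolored, keeping the set of colors at every vertex, so that the cycles of $D_i$ through $a$ and $b$ become one cycle on the union of their vertex sets. The vertex sets of all other cycles, in all colors, are unchanged.
\end{lemma}

\begin{proof}
First let $H=K_{2n}$, and let $Y$ be the other part of $J$. In each of the four graphs $D_j$, delete the edges and inner vertices of the two strands, and amalgamate $a,a',b,b'$ into $\alpha$. There are sixteen hinges at $\alpha$, and each color has two $\alpha$-wings. Let $\mathscr A$ consist of the eight pairs of hinges belonging to these wings. Let $\mathscr B$ consist, for each $y\in Y$, of the four hinges at $\alpha$ on edges leading to $y$. Both families are laminar. By Lemma~\ref{laminar} with $t=2$, some set $X$ contains one hinge of each wing and two hinges leading to each $y$.

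Now $X$ has two hinges of each color. Apply Lemma~\ref{laminar} with $t=2$ to $X$, partitioned by colors and by vertices of $Y$. This splits $X$ into two sets, each with one hinge of each color and one hinge leading to each $y$. Give these sets to $a$ and $a'$. Divide the hinges outside $X$ between $b$ and $b'$ in the same way. The resulting detachment is a proper coloring of the same $K_{4,4}$.

Restore the strands. In every color, each of the two wings now runs from an end of one strand to an end of the other. So the two wings and two strands form one cycle, and no other cycle is affected.

Now let $H=K_{n,n}$. If $a,b$ lie on one cycle of $D_i$, change nothing. Otherwise recolor $J$ by its automorphism $(a\,b)(a'\,b')$. In an auxiliary color, the two strands exchange places within their common cycle. In color $i$, the edges $ay_1,by_2$ lie on different cycles and are replaced by $by_1,ay_2$, which merges those cycles.
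\end{proof}

We quote three further results. The first is a special case of the main theorem of \cite{EGJ}, with indicator functions as weights.

\begin{lemma}\textup{(Ehard, Glock and Joos \cite{EGJ})}\label{nibble}
Let $\varepsilon>0$ and let $\Delta$ be sufficiently large. Let $\mathcal K$ be a $3$-uniform hypergraph with maximum degree at most $\Delta$ and at most $\Delta^4$ edges, in which two vertices lie in at most one edge. Given at most $\Delta^2$ sets $E\subseteq E(\mathcal K)$, each of size at least $\Delta^{3/2}$, there is a matching of $\mathcal K$ with at least $(1-\varepsilon)|E|/\Delta$ edges in each of them.
\end{lemma}

A digraph on $s$ vertices is a {\it robust $(\nu,\tau)$-outexpander} if, for every vertex set $S$ with $\tau s\leq|S|\leq(1-\tau)s$, at least $|S|+\nu s$ vertices have at least $\nu s$ in-neighbors in $S$. Its {\it semidegree} is the least of all its in-degrees and out-degrees. As usual, $x\ll y$ means that $x>0$ is sufficiently small in terms of $y$.

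\begin{lemma}\label{ham}
A digraph on $s\geq2$ vertices, without loops or repeated arcs, has a Hamiltonian cycle in each of the following cases.
\begin{itemize}
\item[(i)] \textup{(Ghouila-Houri \cite{GH})} Its semidegree is at least $s/2$.
\item[(ii)] \textup{(K\"uhn, Osthus and Treglown \cite{KOT})} It is a robust $(\nu,\tau)$-outexpander of semidegree at least $\gamma s$, where $1/s\ll\nu\leq\tau\ll\gamma<1$.
\end{itemize}
\end{lemma}

\begin{lemma}\textup{(Barber, K\"uhn, Lo, Osthus and Taylor \cite{BKLOT}, with Bowditch and Dukes \cite{BD})}\label{triangles}
There is an absolute constant $\varepsilon_0>0$ such that the following holds for large $c$. Suppose that a simple tripartite graph has parts of size $c$, and that each vertex has the same number of neighbors in the other two parts, this number being at least $(1-\varepsilon_0)c$. Then its edges can be partitioned into triangles.
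\end{lemma}

An event holds {\it with high probability} if its probability tends to $1$ as $n\to\infty$. Each such assertion below follows from the Chernoff--Hoeffding inequality and a union bound. We also use this inequality for sampling without replacement, and for successive trials whose conditional success probabilities are bounded on the appropriate side.

The last lemma of this section finds mates when a few edges may be left over at each vertex.

\begin{lemma}\label{approx}
Let $0<\eta<1$ and let $n$ be sufficiently large. Let $G$ be an $r$-regular spanning subgraph of $H$ such that $H-E(G)$ has maximum degree at most $n/100$. If $n/2\leq|I|\leq r-\eta n$, then any perfect matchings $P_i$ \textup{($i\in I$)} of $H$ have pairwise edge-disjoint mates in $G$.
\end{lemma}

\begin{proof}
Put $\rho=\eta/2$. Choose constants with $1/n\ll1/L\ll\sigma\ll\rho$ and $1/n\ll\nu\ll\tau\ll\rho$, where $L$ is an integer. Make the following random choices independently.

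Put each edge of $G$ into a graph $R$ with probability $\rho$. For each $i$, name one end of every edge of $P_i$ its {\it tail} and the other its {\it head}. The tail is the end in $A$ if $H=K_{n,n}$, and is chosen uniformly if $H=K_{2n}$. In both cases every head is adjacent in $H$ to every tail. Also give each edge of $P_i$, together with its ends, a uniformly random {\it layer} in $\mathbb Z_L$.

An edge of $G-E(R)$ is {\it $i$-allowed} if, for color $i$, it joins a head to a tail in the next layer. Let $\mathcal K$ be the hypergraph with an edge $\{xy,(x,i),(y,i)\}$ for each $i\in I$ and each $i$-allowed edge $xy$. Two vertices of $\mathcal K$ lie in at most one edge. An edge of $G$ outside $P_i$ is $i$-allowed with probability $p(1-\rho)$, where $p=1/L$ if $H=K_{n,n}$ and $p=1/(2L)$ otherwise. Edges of $P_i$ are never $i$-allowed.

Put $\Delta=p(1-\rho)r+n^{2/3}$. Since $|I|\leq(1-\rho)r$, the following hold with high probability, and we fix such an outcome.
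\begin{itemize}
\item[(R1)] All degrees in $\mathcal K$ are at most $\Delta$, and each $(v,i)$ has degree at least $\Delta-2n^{2/3}$.
\item[(R2)] Each $P_i$ has at most $2n/L$ edges in layer $0$. Each vertex is in layer $0$ or $1$ for at most $3|I|/L$ colors.
\item[(R3)] For each color, every head has at least $\rho n/2$ neighbors in $R$ among the tails, and vice versa.
\item[(R4)] For all disjoint $S,T\subseteq V$, the numbers of edges between them satisfy $e_R(S,T)\geq\rho\, e_G(S,T)-n^{5/3}$.
\end{itemize}
For (R4), each of the at most $3^{2n}$ pairs fails with probability $\exp(-\Omega(n^{4/3}))$.

Apply Lemma~\ref{nibble} with $\varepsilon=1/(2L)$. The given sets are the edges of $\mathcal K$ involving a fixed color $i$, and those involving a fixed vertex $v\in V$. By (R1), we obtain edge-disjoint matchings $N_i$ of $i$-allowed edges with $|N_i|\geq(1-1/L)n$, such that each vertex is covered by at least $(1-1/L)|I|$ of them. Delete from $N_i$ the edges going from layer $0$ to layer $1$. Now $P_i\cup N_i$ has no cycle. By (R2), it consists of at most $3n/L$ paths, each from a tail to a head, and each vertex is uncovered in at most $4|I|/L$ colors.

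We complete the colors one at a time using $R$. On reaching color $i$, first delete each edge of $N_i$ independently with probability $\sigma$. Let $s$ be the resulting number of paths, and let $F$ be the set of their ends. With high probability, each vertex is such an end for at most $2\sigma|I|\leq4\sigma n$ colors, so at most $4\sigma n$ edges of $R$ are ever used at it.

If $W$ is a set of heads or a set of tails determined before the deletions in color $i$, then with probability $1-\exp(-\Omega(n^{1/3}))$,
\[
\sigma|W|-n^{2/3}\leq|W\cap F|\leq\sigma|W|+4n/L.
\]
Apply this to the set of all heads. For each vertex $v$, apply it also to three sets of vertices of the type opposite to $v$: its non-neighbors in $G$, its neighbors along used edges of $R$, and its neighbors along unused edges of $R$. Using (R3), with high probability we have at every stage $0.9\sigma n\leq s\leq1.1\sigma n$, and these three sets meet $F$ in, respectively,
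\begin{equation}\label{three}
\text{at most } s/20,\qquad \text{at most } 6\sigma s,\qquad \text{at least } \rho s/4+1
\end{equation}
vertices.

Form a digraph $\Gamma$ on the $s$ paths, with an arc from $Q$ to $Q'\neq Q$ when an unused edge of $R$ joins the last vertex of $Q$ to the first vertex of $Q'$. Its semidegree is at least $\rho s/4$. Let $S$ be a set of paths with $\tau s\leq|S|\leq(1-\tau)s$, and let $T$ be the set of paths with fewer than $\nu s$ in-neighbors in $S$.

Suppose that $s-|T|<|S|+\nu s$. Then $|T|>\tau s/2$ and $\max\{|S|,|T|\}\geq s/3$. Count edges between the last vertices of $S$ and the first vertices of $T$ from the smaller side. By \eqref{three}, at least $|S||T|/2$ belong to $G$, and at most $18\sigma|S||T|$ are used edges of $R$. By (R4), the number of arcs from $S$ to $T$ is at least
\[
(\rho/2-18\sigma)|S||T|-n^{5/3}-s\geq\rho|S||T|/4\geq\nu s|T|,
\]
contrary to the definition of $T$. Hence $\Gamma$ is a robust $(\nu,\tau)$-outexpander. By Lemma~\ref{ham}(ii) it has a Hamiltonian cycle, and the corresponding edges of $R$ complete $N_i$ to a mate of $P_i$.
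\end{proof}

\section{Proof of the Main Theorem}\label{proofs}

We begin with the upper bounds in Theorem~\ref{main}.

\begin{lemma}\label{upper}
Let $k\geq2$, and let $v$ be a vertex of degree $2k$ incident with a loop. Then a set of pairwise compatible Euler tours has at most $2k-2$ members in a graph, and at most $k-1$ in a digraph.
\end{lemma}

\begin{proof}
Fix one hinge of the loop. Compatible tours pair it with different hinges, and no Euler tour pairs it with the other hinge of the loop. This leaves $2k-2$ possibilities in a graph and $k-1$ in a digraph.
\end{proof}

For the lower bounds we work at one vertex at a time. As in \cite{JW}, this leads to a question about perfect matchings, which the next theorem answers.

\begin{theorem}\label{local}
Let $n$ be sufficiently large. Put $q=2n-2$ if $H=K_{2n}$, and $q=n-1$ if $H=K_{n,n}$. Then any perfect matchings $P_1,\dots,P_q$ of $H$, not necessarily distinct, have pairwise edge-disjoint mates.
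\end{theorem}

\begin{remark}
To deduce Theorem~\ref{main}(i), start with $2k-2$ copies $T_1,\dots,T_{2k-2}$ of one Euler tour. Let $v$ have degree $2n\geq2k$, and let $H$ be the complete graph on the hinges at $v$. Regard $T_i$ as a cycle and amalgamate its visits to $v$. The wings define a perfect matching $P_i$ of $H$. After adding arbitrary matchings to the list, Theorem~\ref{local} gives edge-disjoint mates $M_i$.

Replace the transitions of $T_i$ at $v$ by the pairs of $M_i$. By Lemma~\ref{wing} we again have Euler tours. They share no transition at $v$, and their other transitions have not changed. Doing this at each vertex in turn proves (i).

For (ii), use $k-1$ tours and let $H$ be the complete bipartite graph between the incoming and outgoing hinges at $v$. Every wing has one hinge of each kind, so the same argument applies. Lemma~\ref{upper} shows that both numbers are best possible.
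\end{remark}

\begin{proof}[Proof of Theorem~\ref{local}]
Let $\theta>0$ be a sufficiently small absolute constant, and let $n$ be large in terms of $\theta$. Constants implicit in $O(\cdot)$ do not depend on $\theta$. Put
\[
c=4\lfloor\theta n/4\rfloor,\qquad d=\lceil\theta^7n\rceil.
\]
We shall prepare $c$ colors with junctions, find mates for all the other colors by Lemma~\ref{approx}, and give the remaining edges to the prepared colors.

\step{Step 1: Special colors and vertices.}
Two edges that each belong to more than half of the $P_i$ belong to a common $P_i$. So all such edges form a matching. Extend it to a perfect matching $M_0$ of $H$, and put $H_0=H-M_0$. This graph is $q$-regular, and we shall color all its edges.

Each edge of $H_0$ is absent from at least half of the $P_i$. A random choice therefore gives a set $C_1$ of $c/4$ colors such that
\begin{equation}\label{absent}
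\text{each edge of $H_0$ is absent from $P_i$ for at least $c/12$ colors $i\in C_1$.}
\end{equation}
Let $C_2$ be a set of $3c/4$ other colors, and put $C=C_1\cup C_2$.

We claim that there are $U\subset A$ and $U'\subset B$, both of size $c$, such that $Z=U\cup U'$ satisfies the following.
\begin{itemize}
\item[(Z1)] $Z$ spans no edge of $M_0$, and spans $O(\theta c)$ edges of each $P_i$.
\item[(Z2)] For each $z\in Z$, at most $600\theta c$ colors $i\in C$ have $P_i(z)\in Z$.
\end{itemize}
Give an edge $e$ the weight $|\{i\in C:e\in P_i\}|/c$, increased by $1$ if $e\in M_0$. The total weight at each vertex is $2$. Select each vertex independently with probability $3\theta$. Call a selected vertex bad if its edges to selected vertices have total weight more than $600\theta$.

By Markov's inequality, the expected number of bad vertices is at most $6\theta n/100$. So with probability at least $0.9$ there are at most $\theta n$ of them. With high probability, each of $A,B$ has at least $2\theta n$ selected vertices, and the selected vertices span at most $10\theta^2n$ edges of each $P_i$. Choose $U,U'$ among the selected vertices that are not bad. Since $600\theta<1$, the claim follows.

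\step{Step 2: The vertices left open in each special color.}
We construct sets $S_i\subset V\setminus Z$ and $Z_i\subseteq Z$ for $i\in C$, and injections $\phi_i:S_i\to Z_i$ for $i\in C_1$. Put $F_i=S_i\cup Z_i$, and call the pairs $v\phi_i(v)$ {\it links}. For $v\in V$ and $j\in C_2$, say that a color $i\in C_1$ {\it suits} $(v,j)$ if
\[
v\in S_i\ \text{ and }\ \phi_i(v)\in Z_j,\qquad\text{or}\qquad v\in Z_i\setminus\phi_i(S_i).
\]
The construction will have these properties.
\begin{itemize}
\item[(a)] $F_i$ spans no edge of $P_i$, $|F_i\cap A|=|F_i\cap B|$, and $|Z\setminus Z_i|=O(\theta c)$.
\item[(b)] $\theta c\leq|S_i|\leq3\theta c$ for $i\in C_1$, and $|S_j|\leq10\theta^5c$ for $j\in C_2$. Each $v\notin Z$ lies in $S_j$ for exactly $d$ colors $j\in C_2$.
\item[(c)] The links are distinct edges of $H_0$, each joining $A$ to $B$.
\item[(d)] Each $z\in Z$ lies outside $Z_i$ for $O(\theta c)$ colors $i\in C$, and is on $O(\theta c)$ links.
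\item[(e)] If $vw\in E(H_0)$, $v\notin Z$ and $j,j'\in C_2$, then at least $\theta^4c/50$ colors suit both $(v,j)$ and $(w,j')$.
\end{itemize}

A {\it $p$-sample} for color $i$ is obtained by marking the vertices of $V\setminus Z$ independently with probability $p$, and keeping the marked vertices whose $P_i$-partners are unmarked. Each $S_i$ will be contained in such a sample.

Once $S_i$ is chosen, form $Z_i$ as follows. Start with $\{z\in Z:P_i(z)\notin Z\cup S_i\}$. Then make $|F_i\cap A|=|F_i\cap B|$ by deleting a uniformly random subset of the required size from its part in $U$ or its part in $U'$. By (Z1) and the bounds in (b), only $O(\theta c)$ vertices are omitted in all. So (a) holds, and any given vertex is removed by the random deletion with probability $O(\theta)$.

We treat $C_2$ first. Take independent $4\theta^6$-samples for its colors. With high probability each has at most $10\theta^5c$ vertices, and each $v\notin Z$ lies in at least $d$ of them. Keep each such $v$ in exactly $d$ samples, call the resulting sets $S_j$, and form the sets $Z_j$ independently. By (Z2), the part of (d) concerning $C_2$ holds with high probability. Fix such an outcome.

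Now take the colors $i\in C_1$ in turn. Let $S_i$ be a $\theta^2$-sample conditioned on $\theta c\leq|S_i|\leq3\theta c$, an event of probability $1-o(1)$, and form $Z_i$. For each $v\in S_i$ in turn, choose $\phi_i(v)$ uniformly among the $z\in Z_i$ such that $z$ is in the half opposite to $v$, $z$ is not yet a value of $\phi_i$, and $vz$ is neither in $M_0$ nor an earlier link. There are at least $c-O(\theta c)-1-c/4\geq c/2$ choices. Thus (a)--(c) hold.

The following estimates hold whatever was chosen for earlier colors. If $z\in Z$ and $P_i(z)\notin Z$, then $z$ is outside $Z_i$ or inside $\phi_i(S_i)$ with probability $O(\theta)$. With (Z2), this gives (d) with high probability.

For (e), consider a color $i\in C_1$ such that $vw\notin P_i$ and, if $w\in Z$, also $P_i(w)\notin Z$. By \eqref{absent} and (Z2), there are at least $c/13$ such colors. If $w\notin Z$, then $v,w\in S_i$ with probability at least $\theta^4(1-\theta^2)^2-o(1)$. If $w\in Z$, then $v\in S_i$ and $P_i(w)\notin S_i$ with probability at least $\theta^2(1-\theta^2)^2-o(1)$.

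Given the relevant event, $i$ can fail to suit both pairs only if $\phi_i(v)\notin Z_j$, or $w\notin Z$ and $\phi_i(w)\notin Z_{j'}$, or $w\in Z$ and $w$ is deleted at random or becomes a value of $\phi_i$. Each possibility has probability $O(\theta)$. So $i$ suits both pairs with probability at least $\theta^4/2$, and (e) holds with high probability. Fix an outcome satisfying (a)--(e).

\step{Step 3: Placing junctions on the wings.}
In this step an edge is {\it available} if it belongs to $H_0$, is uncolored, is not a link, and does not lie inside $Z$. We use only colors in $C$ and keep the coloring proper. Hence at most $4c$ edges of $H$ at any vertex are ever unavailable.

Divide $C$ into groups of four. For each $i\in C$, place $|F_i|/2-1\leq2c$ junctions on available edges, with principal color $i$ and auxiliary colors from the group of $i$. We require the junctions of a group to be vertex-disjoint. We also require that, for each color $j$ of the group, their vertices avoid $F_j$ and together with $F_j$ span no edge of $P_j$. This can be done one vertex at a time, putting the two sides of each junction in $A$ and $B$. The requirements exclude $O(c)$ vertices, and so does the need for available edges to at most four earlier vertices.

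Next we take the colors $i\in C$ in turn, and enlarge $M_i$ so that the following hold.
\begin{itemize}
\item[(W1)] $M_i$ covers exactly $V\setminus F_i$, and $D_i$ is a disjoint union of paths $W_0,\dots,W_m$, where $m=|F_i|/2-1$.
\item[(W2)] Every junction in which $i$ is tied has its two strands of color $i$.
\item[(W3)] For $1\leq t\leq m$, the $t$-th junction with principal color $i$ has $a\in W_t$ and $b\in W_0$. Every junction in which $i$ is auxiliary has $a,b\in W_0$.
\end{itemize}
The paths $W_t$ are the wings obtained by amalgamating $F_i$.

Initially the components of $D_i$ are single edges of $P_i$, and paths of length three with a junction edge in the middle. Let $u,v\notin F_i$ be ends of different paths, lying in opposite parts if $H=K_{n,n}$. To {\it join} them, choose another component that is a single edge $xy\in P_i$ disjoint from $F_i$, with $ux$ and $yv$ available, and give these two edges color $i$. We make $O(c)$ joins in color $i$, so only $O(c)$ of the $n$ edges of $P_i$ are ever excluded. Note that if $H=K_{n,n}$, every component of $D_i$ has one end in each part.

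At each junction in which $i$ is tied, join $P_i(a)$ to $P_i(a')$ and $P_i(b)$ to $P_i(b')$. This gives (W2). At this point the vertices named $a$ or $b$, over all junctions using color $i$, lie on pairwise different paths.

Write $F_i\cap A=\{f_0,\dots,f_m\}$ and $F_i\cap B=\{f'_0,\dots,f'_m\}$. For $1\leq t\leq m$, join $P_i(f_t)$ and $P_i(f'_t)$ to the two ends of the path through the vertex $a$ of the $t$-th junction with principal color $i$. This produces $W_t$.

To produce $W_0$, add a temporary edge $f_0f'_0$ and orient all paths other than $W_1,\dots,W_m$, from $A$ to $B$ if $H=K_{n,n}$. There are $s\geq n-O(c)$ of them. Draw an arc from one path to another when an available edge joins the last vertex of the former to the first vertex of the latter. This digraph has semidegree at least $s-4c-1\geq s/2$, so it has a Hamiltonian cycle by Lemma~\ref{ham}(i). Give the corresponding edges color $i$ and remove the temporary edge. Now (W1)--(W3) hold.

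\step{Step 4: The colors outside $C$.}
Put $h=\lceil10\theta c\rceil$ if $H=K_{2n}$, and $h=0$ otherwise. Reserve an $h$-regular subgraph of $H_0$ on each of $U$ and $U'$. This is possible by (Z1), since $c$ is even. Let $G'$ consist of the uncolored edges of $H_0$ other than the links, the reserved edges, and the edges between $U$ and $U'$.

By (b) and (W1), each $v\notin Z$ has degree $q-c+d$ in $G'$. Each $z\in Z$ has degree $q-c+d-g(z)$, where
\[
g(z)=d+h+|\{i\in C:z\notin Z_i\}|+|\{i\in C_1:z\in\phi_i(S_i)\}|=O(\theta c).
\]
Put $\beta_i=|S_i\cap A|-|S_i\cap B|$. By (a), $\beta_i=|U\setminus Z_i|-|U'\setminus Z_i|$. Hence (b) and (c) give
\[
\sum_{z\in U}g(z)-\sum_{z\in U'}g(z)=\sum_{i\in C}\beta_i-\sum_{i\in C_1}\beta_i=d|A\setminus U|-d|B\setminus U'|=0.
\]

Let $\Sigma$ be the common value of these two sums, and let $\mu=\max g$. There are at least $\theta c^2/4$ links, so $\Sigma\geq\theta c^2/8\geq\mu^2$. For each positive integer $t$ we therefore have
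\[
\sum_{z\in U'}\min\{g(z),t\}\geq\min\{\Sigma,t\Sigma/\mu\}\geq\min\{\Sigma,t\mu\}.
\]
The right side is at least the sum of any $t$ values of $g$ on $U$. By the Gale--Ryser theorem, some simple bipartite graph between $U$ and $U'$ has degree function $g$. Adding it to $G'$ gives a $(q-c+d)$-regular graph $G$ of uncolored edges of $H_0$.

By Lemma~\ref{approx} with $\eta=\theta^7$, the $q-c$ matchings $P_i$ with $i\notin C$ have edge-disjoint mates in $G$. Color these mates accordingly; they will not be changed. The uncolored edges of $G$ form a $d$-regular graph $G^*$.

\step{Step 5: The edges not inside $Z$.}
Give each link $v\phi_i(v)$ the color $i$. Each $v\notin Z$ now misses exactly the $d$ colors $j\in C_2$ with $v\in S_j$, and its uncolored edges are its $d$ edges in $G^*$. Fix a bijection $e\mapsto j(v,e)$ from these edges to these colors. For $v\in Z$, let $j(v,e)\in C_2$ be arbitrary.

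Take in turn the edges $e=vw$ of $G^*$ that do not lie inside $Z$. Choose a color $i\in C_1$ that suits $(v,j(v,e))$ and $(w,j(w,e))$, subject to two conditions:
\begin{itemize}
\item no earlier edge of $G^*$ at $v$ or $w$ has color $i$;
\item for each end $u\notin Z$ of $e$, the color $j(u,e)$ is still missing at $\phi_i(u)$.
\end{itemize}
Give $e$ the color $i$, and for each end $u\notin Z$ recolor the link $u\phi_i(u)$ with $j(u,e)$.

The first condition excludes at most $2d$ colors. A color $j\in C_2$ is present on at most $|S_j|$ vertices of $Z_j$, and the map $i\mapsto\phi_i(u)$ is injective by (c). So the second condition excludes at most $20\theta^5c$ colors. Since $2d+20\theta^5c<\theta^4c/50$, property (e) provides a choice. The coloring stays proper, by the two conditions, the definition of suiting, and the injectivity of $\phi_i$.

At the end of this step, every vertex outside $Z$ has all $q$ colors, and all uncolored edges of $H_0$ lie inside $Z$.

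\step{Step 6: The edges inside $Z$.}
By (a), (b) and (d),
\begin{equation}\label{sparse}
\begin{gathered}
\text{each color in $C$ is present at $O(\theta c)$ vertices of $Z$, and}\\
\text{each vertex of $Z$ has $O(\theta c)$ colors from $C$.}
\end{gathered}
\end{equation}
Call $i\in C$ {\it balanced} if it is missing at equally many vertices of $U$ and $U'$. If $H=K_{n,n}$, every color is balanced and there are no edges inside $U$ or $U'$.

Suppose that $H=K_{2n}$. We shall color the remaining edges inside $U$ and $U'$ so that every color is balanced. There are at most $h+d$ such edges at each vertex, and each color will receive $O(\theta c)$ of them, so \eqref{sparse} remains true.

Step 5 added at most $|S_i|\leq3\theta c$ edges of color $i$. By (a), the numbers of vertices missing $i$ in $U$ and $U'$ therefore differ by an even number that is at most $6\theta c$. Balance $i$ by giving it at most $3\theta c$ reserved edges on the appropriate side. These edges can be chosen greedily. Of the $hc/2$ reserved edges on that side, at most $3\theta c^2\leq0.3hc$ are already colored, and $O(\theta hc)$ meet a vertex having color $i$.

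Since $H_0$ is $q$-regular, each vertex has as many uncolored edges as missing colors. Summing over $U$ and over $U'$ shows that these two sets now span equally many uncolored edges. Pair each such edge in $U$ with one in $U'$. There are at most $(h+d)c/2\leq6\theta c^2$ pairs.

Give the two edges of each pair a common color of $C$ that is missing at all four ends and has been given to fewer than $12\theta c$ earlier pairs. At most $O(\theta c)+c/2<c$ colors are excluded, so this is possible. Every color remains balanced.

In both cases, all uncolored edges of $H_0$ now join $U$ to $U'$. Form a tripartite graph on $U,U',C$ whose edges are the uncolored edges and the pairs $zi$ with $i$ missing at $z$. Each vertex has the same number of neighbors in the other two parts, and by \eqref{sparse} this number is $(1-O(\theta))c$. Lemma~\ref{triangles} partitions this graph into triangles. For each triangle $uu'i$, give $uu'$ the color $i$. Now $M_1,\dots,M_q$ are edge-disjoint perfect matchings.

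\step{Step 7: Detaching the junctions.}
No edge colored in Step 3 has changed color. By (W2) every junction is ready, and by (W3) its vertices $a,b$ lie on one cycle in each auxiliary color. Apply Lemma~\ref{junction} to the junctions one after another. Each application preserves all strands and all other junctions. It also keeps together any two vertices that lie on one cycle of some $D_i$. So the hypotheses of the lemma hold every time.

Fix $i\in C$. Before this step, the vertices of each $W_t$ lay on one cycle of $D_i$. By (W3), once the $t$-th junction with principal color $i$ has been treated, the vertices of $W_t$ and $W_0$ lie on one cycle. These paths cover $V$, so in the end $D_i$ is a Hamiltonian cycle. Together with Step 4, this shows that $M_i$ is a mate of $P_i$ for $1\leq i\leq q$.
\end{proof}

\end{document}
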